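\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Emph}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{{\mathbb{G}'}}
\newcommand{\isdef}{\coloneqq}
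\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\gen{\langle}{\rangle}

\title{Cellular automata, cutsets and Gilman's dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbieri, Garc\'ia-Ramos and Taati proved that Gilman's dichotomy for cellular automata holds on a
countable group exactly when the group is locally virtually cyclic. We give a short, self-contained
proof of their theorem that assumes no result from percolation theory. The counter-example is an
additive automaton over a large finite field, which we analyze by a union bound over cutsets.
The dichotomy itself is reduced to a countability argument.

\medskip\noindent
\emph{Keywords:} cellular automata, groups, sensitivity, equicontinuity, cutsets, random contraction.

\smallskip\noindent
\emph{MSC2020:} \textit{Primary:} 37B15. \textit{Secondary:} 37A50, 60K35.
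\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A cellular automaton (CA) updates a configuration of symbols on a group by applying the same local
rule at every site. Suppose that the initial configuration is drawn from a Bernoulli measure~$\mu$,
and that we record the whole evolution inside a finite window. The CA is
\emph{$\mu$-equicontinuous} if the law of this record is purely atomic for every window, and
\emph{$\mu$-sensitive} if the law has no atoms for some window. Gilman~\cite{Gilman} showed that on
the group~$\ZZ$ there is no third possibility. A group on which this is so for every CA and every
Bernoulli measure is said to satisfy \emph{Gilman's dichotomy}.

Barbieri, Garc\'ia-Ramos and Taati determined all such groups~\cite[Theorems~1.3 and~1.4]{BGT}.
Our purpose is to give a simpler proof of their results.

\begin{theorem}\label{thm:fg}
Let $\GG$ be an infinite, finitely generated group. Then Gilman's dichotomy holds on~$\GG$ if and
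only if $\GG$ is virtually~$\ZZ$.
\end{theorem}

\begin{theorem}\label{thm:countable}
Let $\GG$ be a countable group. Then Gilman's dichotomy holds on~$\GG$ if and only if $\GG$ is
locally virtually cyclic.
\end{theorem}

As in~\cite{BGT}, we obtain the dichotomy on virtually~$\ZZ$ groups for all shift-ergodic measures,
and our counter-examples use the uniform Bernoulli measure. They belong to the following family.

\begin{example}[Weighted additive CA]\label{ex:ca}
Let $S$ be a finite symmetric subset of~$\GG$ not containing the identity, and let $q$ be a prime.
On the alphabet $A\isdef\FF_q\times\FF_q^S$, define
\[
    \varphi(x,w)_g \isdef \Big(\sum_{s\in S} w_g(s)\,x_{gs},\; w_g\Big)
    \qquad\text{for $g\in\GG$.}
\]
The case $q=2$ is the \emph{percolated additive CA} introduced in~\cite{BGT}.
\end{example}

The proof in~\cite{BGT} couples the case $q=2$ with site percolation of parameter~$1/2$. It
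therefore needs a Cayley graph with percolation threshold below~$1/2$. A threshold below~$1$ is
provided by a theorem of Duminil-Copin, Goswami, Raoufi, Severo and Yadin~\cite{DGRSY}, proved using
the Gaussian free field and Gromov's theorem on polynomial growth. The threshold is then lowered by
enlarging~$S$, using tilings and Strassen's theorem for amenable groups, and Hall's theorem or a
Cheeger bound for the others.

The percolation input has since become more accessible. Easo, Severo and Tassion~\cite{EST} reproved
it by showing that the number of minimal cutsets of size~$n$ is at most exponential in~$n$. Their
method is to construct a random cutset that equals any given one with at least exponentially small
probability. In 2026, an AI-generated proof obtained this bound from an isoperimetric inequality
alone. It modifies Karger's contraction algorithm~\cite{Karger} by always merging a smallest cluster
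along a random boundary edge. We know that proof through the account of Hartarsky, Severo and
Teixeira~\cite[Section~1.3]{HST}, who extend it to weighted graphs and deduce that a non-trivial bond
threshold of a transitive graph is at most a constant divided by the degree.

We keep $S$ fixed and take $q$ large. Our proof is shorter than the one obtained by inserting these
advances into~\cite{BGT}, for three reasons.
\begin{itemize}
\item A cutset can stop the flow of information only if one linear equation holds at each of its
outer sites, and each equation has probability~$1/q$. A union bound thus replaces the percolation
model, the coupling and the lowering of the threshold, and amenability plays no role.
\item We prove the required cutset bound in full (Lemma~\ref{lem:count}). The bound and the idea of
random contraction come from the works above, but we let all clusters merge at once, as in
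Bor\r{u}vka's algorithm~\cite{Boruvka} (see~\cite{GNT} for related contractions). The minimum cluster
size then doubles in each round, and each round is estimated by a single product. There is no need to
pass to a finite graph or to compare with a conditioned algorithm.
\item For virtually~$\ZZ$ groups, we follow~\cite{Gilman,BGT} in using recurrence to find a barrier on
each side of a window. We then only have to note that countably many evolutions are possible between
two barriers. Density points and the theory of ends are not needed.
\end{itemize}
Apart from basic probability, we use only the three textbook theorems stated in
Section~\ref{sec:prelim}. Theorem~\ref{thm:fg} is proved in Section~\ref{sec:dichotomy}, and
Theorem~\ref{thm:countable} in Section~\ref{sec:countable}. In Section~\ref{sec:remarks}, we recover
the formulation in terms of percolation and answer a question of~\cite{BGT} about reversible~CA.

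\section{Preliminaries}\label{sec:prelim}

Throughout, $\GG$ is a countable group with identity~$e$, and $F\Subset\GG$ means that $F$ is a
finite subset of~$\GG$.

\subsection{Groups, graphs and words}

A group is \Emph{virtually cyclic} if it has a cyclic subgroup of finite index, and
\Emph{virtually~$\ZZ$} if it is moreover infinite. It is \Emph{locally virtually cyclic} if each of
its finitely generated subgroups is virtually cyclic.

Let $S\Subset\GG\setminus\{e\}$ be symmetric. The \Emph{Cayley graph} of the subgroup~$\gen{S}$ is
the simple undirected graph on~$\gen{S}$ with edges $\{g,gs\}$, $s\in S$. We write $\abs{g}$ for the
distance from $e$ to~$g$, and $B_r\isdef\{g:\abs{g}\leq r\}$. The \Emph{boundary}~$\partial D$ of a
set of vertices~$D$ consists of the edges with exactly one endpoint in~$D$. Connectedness and
components of a set of vertices refer to the induced subgraph.

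\begin{knowntheorem}[Morse--Hedlund~\cite{MH}]\label{thm:MH}
A one-sided infinite word over a finite alphabet that is not eventually periodic has at least $i+1$
distinct (contiguous) subwords of length~$i$, for every $i\geq0$.
\end{knowntheorem}

\subsection{Cellular automata and measures}

Let $A$ be a finite set. The group acts on~$A^\GG$ by the \Emph{shift} $(gx)_h\isdef x_{g^{-1}h}$,
and $x_F$ denotes the restriction of $x$ to~$F$. A \Emph{cellular automaton} is a continuous map
$\varphi\colon A^\GG\to A^\GG$ that commutes with the shift.

\begin{knowntheorem}[Curtis--Hedlund--Lyndon, see~\cite{CC}]\label{thm:CHL}
The CA on~$A^\GG$ are exactly the maps of the form $\varphi(x)_g=f\big((x_{gk})_{k\in K}\big)$, where
$K\Subset\GG$ and $f\colon A^K\to A$.
\end{knowntheorem}

We call $K$ a \Emph{neighborhood} of~$\varphi$. A \Emph{Bernoulli measure} is the law of an i.i.d.\
family $(x_g)_{g\in\GG}$. It is invariant and mixing, hence ergodic, under every infinite subgroup
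of~$\GG$.

\begin{knowntheorem}[{Poincar\'e recurrence, see~\cite[Theorem~1.4]{Walters}}]\label{thm:poincare}
Let $\psi$ be a measure-preserving map of a probability space, and $E$ a measurable set. For almost
every $x\in E$, there are infinitely many $n>0$ with $\psi^n(x)\in E$.
\end{knowntheorem}

\section{Sensitivity and equicontinuity via traces}

Let $\varphi$ be a CA and $\mu$ a Borel probability measure on~$A^\GG$. The \Emph{trace} of $x$ on
$F\Subset\GG$ is the sequence
\[
    T_F(x)\isdef\big(\varphi^t(x)_F\big)_{t\geq0}\;.
\]
The fibers of~$T_F$ are closed sets, called stability sets and denoted by $C(x,F,\varphi)$
in~\cite{BGT}. Let $E_F$ be the union of the fibers that have positive measure. In this notation, the
definitions of~\cite{BGT} read as follows.

\begin{definition}
The CA $\varphi$ is \Emph{$\mu$-sensitive} if $\mu(E_F)=0$ for some $F\Subset\GG$, and
\Emph{$\mu$-equicontinuous} if $\mu(E_F)=1$ for every $F\Subset\GG$.
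\end{definition}

Only countably many fibers can have positive measure, and a countable union of null fibers is null.
Also, the shift by~$g$ maps the fibers of~$T_F$ to those of~$T_{gF}$. Hence:

\begin{observation}\label{obs}
Let $F\Subset\GG$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{obs:a} The set $E_F$ is measurable, and $T_F(E_F)$ is countable.
\item\label{obs:b} If $Y$ is measurable and $T_F(Y)$ is countable, then $\mu(Y\setminus E_F)=0$.
\item\label{obs:c} If $\mu$ is invariant under~$g$, then $gE_F=E_{gF}$.
\end{enumerate}
\end{observation}

\section{Gilman's dichotomy}\label{sec:dichotomy}

We state both halves of the argument for a finitely generated subgroup $\HH$ of~$\GG$, so that they
apply directly to countable groups as well.

\subsection{The dichotomy on virtually \texorpdfstring{$\ZZ$}{Z} groups}

\begin{proposition}[Two barriers]\label{prop:positive}
Let $\varphi$ be a CA on~$A^\GG$ with a neighborhood~$K$ contained in a virtually~$\ZZ$
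subgroup~$\HH$, and let $\mu$ be invariant and ergodic under~$\HH$. If $\varphi$ is not
$\mu$-sensitive, then $\mu(E_F)=1$ for every $F\Subset\HH$.
\end{proposition}

\begin{proof}
Let $\gen{h}\cong\ZZ$ have finite index in~$\HH$, and let $R$ be a set of representatives of its right
cosets. Define $\pi\colon\HH\to\ZZ$ by $\pi(h^nu)\isdef n$ for $u\in R$. For $g=h^nu$ and $k\in K$, we
have $\pi(gk)-\pi(g)=\pi(uk)$. Hence there is an integer $r\geq1$ with $\abs{\pi(gk)-\pi(g)}\leq r$
for all $g\in\HH$ and $k\in K$. Consider the finite sets
\[
    L\isdef\pi^{-1}\{0,\dots,r-1\}
    \qquad\text{and}\qquad
    I_{m,n}\isdef\pi^{-1}\{m,\dots,n+r-1\}\quad\text{for $m<n$.}
\]
Every $g\in I_{m,n}$ outside $h^mL\cup h^nL$ satisfies $gK\subseteq I_{m,n}$. By induction on time,
the trace of $x$ on~$I_{m,n}$ is therefore determined by the finite pattern $x_{I_{m,n}}$ and the
traces of $x$ on $h^mL$ and~$h^nL$. By Observation~\ref{obs}\ref{obs:a} and~\ref{obs:c}, it follows
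that $T_{I_{m,n}}$ takes countably many values on $h^mE_L\cap h^nE_L$.

Let $Y$ be the set of configurations that belong to $h^nE_L$ for infinitely many positive and
infinitely many negative~$n$. Theorem~\ref{thm:poincare}, applied to $h$ and~$h^{-1}$, gives
$\mu(Y)\geq\mu(E_L)$, which is positive because $\varphi$ is not $\mu$-sensitive. For each
$F\Subset\HH$, the sets $h^mE_L\cap h^nE_L$ with $I_{m,n}\supseteq F$ cover~$Y$. Thus $T_F(Y)$ is
countable, and $\mu(Y\setminus E_F)=0$ by Observation~\ref{obs}\ref{obs:b}. Consequently, the
countable intersection $\bigcap_{F\Subset\HH}E_F$ has positive measure. It is $\HH$-invariant, so its
measure is~$1$.
\end{proof}

\subsection{Counting cutsets}

In this subsection and the next, $S\Subset\GG\setminus\{e\}$ is a symmetric set such that
$\HH\isdef\gen{S}$ is \emph{not} virtually cyclic, and we work in the Cayley graph of~$\HH$.

The first lemma is classical. It combines Justin's quadratic lower bound on growth~\cite{Justin} with
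the averaging argument of Coulhon and Saloff-Coste~\cite{CSC}. We include the proof.

\begin{lemma}[Isoperimetry]\label{lem:iso}
There is a constant $c>0$ such that $\abs{\partial D}\geq c\sqrt{\abs{D}}$ for every $D\Subset\HH$.
\end{lemma}

\begin{proof}
We first find an integer~$\ell$ such that $\abs{B_{\ell r}}\geq(r+1)(2r+1)$ for all $r\geq1$.

Suppose that some $h\in\HH$ has infinite order. The sets $\gen{h}B_r$ increase strictly with~$r$,
since otherwise one of them would equal~$\HH$ and $\gen{h}$ would have finite index. So $B_r$ contains
elements $g_0,\dots,g_r$ of distinct right cosets of~$\gen{h}$. The elements $h^jg_i$ with
$\abs{j}\leq r$ are distinct, and we can take $\ell\isdef\abs{h}+1$.

Suppose instead that every element has finite order. Order~$S$, and call a word over~$S$
\emph{normal} if it is lexicographically first among the shortest words representing the same
element. Subwords of normal words are normal, and distinct normal words represent distinct elements.
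As $\HH$ is infinite, compactness gives an infinite word whose finite subwords are all normal. It is
not eventually periodic, because its period would represent an element of infinite order. By
Theorem~\ref{thm:MH}, $\abs{B_{2r}}\geq\sum_{i=0}^{2r}(i+1)=(r+1)(2r+1)$, and we can take
$\ell\isdef2$.

Now let $D\neq\varnothing$ and $r\isdef\lceil\sqrt{\abs{D}}\rceil$, so that
$\abs{B_{\ell r}}\geq2\abs{D}$. Since $\sum_{g}\abs{Dg\cap D}=\abs{D}^2$, some $g\in B_{\ell r}$
satisfies $\abs{Dg\cap D}\leq\abs{D}/2$. For all $f\in\HH$ and $s\in S$,
\[
    \abs{Dfs\setminus D}\leq\abs{Dfs\setminus Ds}+\abs{Ds\setminus D}
    \leq\abs{Df\setminus D}+\abs{\partial D}\;.
\]
Hence $\abs{D}/2\leq\abs{Dg\setminus D}\leq\abs{g}\,\abs{\partial D}
\leq2\ell\sqrt{\abs{D}}\,\abs{\partial D}$.
\end{proof}

Call a set $H\Subset\HH$ \Emph{solid} if it contains~$e$, is connected, and $\HH\setminus H$ has no
finite component. (The boundaries of solid sets are the minimal cutsets between $e$ and infinity.)
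Let $\mathscr{H}_n$ be the family of solid sets $H$ with $\abs{\partial H}=n$.

We shall use the inequality
\begin{equation}\label{eq:elementary}
    1-a/b\geq\exp\big({-a}/\sqrt{b}\big)\qquad\text{for integers $0\leq a<b$.}
\end{equation}
To check it, note that $\log(1-a/b)+a/\sqrt{b}$ is concave in~$a$, vanishes at $a=0$, and equals
$2(\sinh\theta-\theta)\geq0$ at $a=b-1$, where $\theta\isdef\frac12\log b$.

\begin{lemma}[Exponentially many cutsets]\label{lem:count}
There is a constant $\lambda\geq1$ such that $\abs{\mathscr{H}_n}\leq\lambda^n$ for every $n\geq1$.
\end{lemma}

\begin{proof}
We define random partitions $\mathscr{P}_0,\mathscr{P}_1,\dots$ of~$\HH$, starting from the partition
into singletons. Given~$\mathscr{P}_k$, each finite block~$D$ independently picks a uniformly random
edge of~$\partial D$. Merging blocks along all the picked edges gives~$\mathscr{P}_{k+1}$. Each finite
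block merges with at least one other block, so by induction every block of~$\mathscr{P}_k$ has at
least $2^k$ elements.

Fix $H\in\mathscr{H}_n$, and suppose that $H$ is a union of two or more blocks of~$\mathscr{P}_k$. For
a finite block~$D$, put $a_D\isdef\abs{\partial D\cap\partial H}$ and $b_D\isdef\abs{\partial D}$.
Then $a_D<b_D$. Otherwise, $D$ would be a union of components of $H$ or of~$\HH\setminus H$, which is
impossible because $H$ is solid, $D$ is finite and $D\neq H$. Furthermore, $\sum_Da_D\leq2n$, and
$b_D\geq c\,2^{k/2}$ by Lemma~\ref{lem:iso}. By~\eqref{eq:elementary}, the conditional probability
that no edge of~$\partial H$ is picked is
\[
    \prod_D\Big(1-\frac{a_D}{b_D}\Big)
    \geq\exp\Big(-\sum_D\frac{a_D}{\sqrt{b_D}}\Big)
    \geq\exp(-\beta_kn)\;,
    \qquad\text{where $\beta_k\isdef2c^{-1/2}\,2^{-k/4}$.}
\]
If no such edge is picked, then $H$ is a union of blocks of~$\mathscr{P}_{k+1}$.

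Let $U_k$ be the event that $H$ is either a union of blocks of~$\mathscr{P}_k$ or a single block of an
earlier partition. Then $U_0$ is certain, and we have just shown that
$\PP(U_{k+1}\mid U_k)\geq\exp(-\beta_kn)$. Hence $\PP(U_k)\geq\exp(-\beta n)$ for all~$k$, where
$\beta\isdef\sum_{j\geq0}\beta_j<\infty$. Once $2^k>\abs{H}$, the set $H$ cannot be a union of blocks
of~$\mathscr{P}_k$. So with probability at least $\exp(-\beta n)$, it occurs as a block at some stage.

On the other hand, the blocks containing~$e$ are nested, and each member of~$\mathscr{H}_n$ has at
most $n^2/c^2$ elements by Lemma~\ref{lem:iso}. Thus at most $n^2/c^2$ members of~$\mathscr{H}_n$ ever
occur as blocks. Taking expectations gives $\abs{\mathscr{H}_n}\exp(-\beta n)\leq n^2/c^2$, and the
lemma follows.
\end{proof}

\subsection{Weighted additive CA}

Let $\varphi$ be the CA of Example~\ref{ex:ca}, and $\mu$ the uniform Bernoulli measure. Under~$\mu$,
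the variables $x_g$ and $w_g(s)$ are independent and uniform on~$\FF_q$. Let $W$ be the
$\GG\times\GG$ matrix with $W(g,gs)\isdef w_g(s)$ for $s\in S$ and all other entries zero. Then
$\varphi^t(x,w)=(W^tx,w)$. The row $v_t\isdef W^t(e,\cdot)$ is finitely supported and satisfies
\begin{equation}\label{eq:rows}
    (W^tx)_e=\sum_gv_t(g)\,x_g
    \qquad\text{and}\qquad
    v_{t+1}(h)=\sum_gv_t(g)\,W(g,h)\;.
\end{equation}
As in~\cite[Section~4.3]{BGT}, we keep track of the sites on which the evolution at~$e$ depends.
Define the \Emph{dependence set}
\[
    M=M(w)\isdef\{g:\text{$v_t(g)\neq0$ for some $t\geq0$}\}\;.
\]
By the recursion in~\eqref{eq:rows}, it is a connected subset of~$\HH$ containing~$e$.

The next lemma is a union bound in the manner of Peierls~\cite{Peierls}.

\begin{lemma}[Infinite dependence]\label{lem:peierls}
If $q\geq(3\lambda)^{\abs{S}}$, then $\mu(\text{$M$ is finite})\leq1/2$.
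\end{lemma}

\begin{proof}
When $M$ is finite, $\HH\setminus M$ has finitely many components, each adjacent to~$M$. Let
$\widehat{M}$ be the union of $M$ with the finite ones. Then $\widehat{M}$ is solid, and every edge
of~$\partial\widehat{M}$ has an endpoint in~$M$.

Fix $H\in\mathscr{H}_n$ and let $N\isdef HS\setminus H$, so that $\abs{N}\geq n/\abs{S}$. Condition on
the submatrix $W_H$ of~$W$ indexed by $H\times H$, and put $u_t\isdef(W_H)^t(e,\cdot)$. If $M$ is
finite and $\widehat{M}=H$, then each $v_t$ vanishes outside~$H$, and hence agrees with $u_t$ on~$H$
by~\eqref{eq:rows} and induction. In that case, for every $h\in N$:
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} there are a time~$t$ and a neighbor $g\in H$ of~$h$ such that $u_t(g)\neq0$;
\item\label{it:b} $\sum_{g\in H}u_t(g)\,W(g,h)=0$ for every~$t$.
\end{enumerate}
Property~\ref{it:a} is determined by~$W_H$, and if it fails for some~$h$, the event has conditional
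probability zero. Otherwise, choose for each $h\in N$ the first time~$t$ as in~\ref{it:a}. For
this~$t$, property~\ref{it:b} is a non-trivial linear equation in the entries $W(g,h)$, where $g$
ranges over the neighbors of $h$ in~$H$. These entries are uniform, independent of one another and
of~$W_H$, and different sites~$h$ involve disjoint sets of entries. So the $\abs{N}$ equations hold
simultaneously with probability $q^{-\abs{N}}\leq(3\lambda)^{-n}$.

Summing over~$H$ and using Lemma~\ref{lem:count}, we find that $M$ is finite with probability at most
$\sum_{n\geq1}\lambda^n(3\lambda)^{-n}=1/2$.
\end{proof}

\begin{proposition}[Neither sensitive nor equicontinuous]\label{prop:negative}
If $\gen{S}$ is not virtually cyclic and $q\geq(3\lambda)^{\abs{S}}$ is prime, then the weighted
additive CA on~$\GG$ is neither $\mu$-sensitive nor $\mu$-equicontinuous.
\end{proposition}

\begin{proof}
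Let $F\Subset\GG$. With positive probability, both $x$ and $w$ vanish on~$F$, and then the trace
on~$F$ is identically zero. Hence $\mu(E_F)>0$, and $\varphi$ is not $\mu$-sensitive.

Next, fix $w$ such that $M(w)$ is infinite. The vectors~$v_t$ have finite supports whose union is
infinite, so they span an infinite-dimensional space. For any~$k$, we can thus choose $k$ linearly
independent ones. By~\eqref{eq:rows}, the corresponding $k$ values $(W^tx)_e$ form a uniformly
distributed element of~$\FF_q^k$. Therefore $T_{\{e\}}(x,w)$ equals any prescribed sequence with
probability at most~$q^{-k}$ for every~$k$, that is, with probability zero. By
Observation~\ref{obs}\ref{obs:a}, $(x,w)\notin E_{\{e\}}$ for almost every~$x$. Fubini's theorem and
Lemma~\ref{lem:peierls} now give $\mu(E_{\{e\}})\leq1/2$, so $\varphi$ is not $\mu$-equicontinuous.
\end{proof}

\subsection{The characterization for finitely generated groups}

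\begin{proof}[Proof of Theorem~\ref{thm:fg}]
If $\GG$ is virtually~$\ZZ$, then Proposition~\ref{prop:positive} with $\HH=\GG$ gives the dichotomy
for all $\GG$-ergodic measures, and in particular for Bernoulli measures. If not, apply
Proposition~\ref{prop:negative} to any finite symmetric generating set $S\not\ni e$.
\end{proof}

\section{The characterization for countable groups}\label{sec:countable}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
If $\GG$ has a finitely generated subgroup that is not virtually cyclic, then
Proposition~\ref{prop:negative} provides a counter-example on~$\GG$.

Conversely, let $\GG$ be locally virtually cyclic, $\mu$ a Bernoulli measure, and $\varphi$ a CA with
neighborhood~$K$ that is not $\mu$-sensitive. Given $F\Subset\GG$, put $\HH\isdef\gen{K\cup F}$. If
$\HH$ is finite, then $T_F(x)$ depends only on the finite pattern~$x_\HH$, so $\mu(E_F)=1$ by
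Observation~\ref{obs}\ref{obs:b}. Otherwise, $\HH$ is virtually~$\ZZ$ and $\mu$ is ergodic
under~$\HH$, so $\mu(E_F)=1$ by Proposition~\ref{prop:positive}. Hence $\varphi$ is
$\mu$-equicontinuous.
\end{proof}

\section{Further remarks and a question}\label{sec:remarks}

\subsection{The percolation threshold}

The characterization is also expressed in~\cite{BGT} by saying that a finitely generated group
satisfies Gilman's dichotomy exactly when its site percolation threshold is~$1$. This form follows
from the above by standard arguments. Open each site independently with probability $p<1$.

If the group is virtually~$\ZZ$, take $K=S$ in the proof of Proposition~\ref{prop:positive}. Almost
surely, $h^nL$ is entirely closed for infinitely many~$n$ of each sign, so all open clusters are
finite. If the group is not virtually cyclic, let $M$ be the set of sites reached from~$e$ by paths
that are open except possibly at~$e$. When $M$ is finite, all sites of
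$\widehat{M}S\setminus\widehat{M}$ are closed. So $M$ is finite with probability at most
$\sum_{n\geq1}\lambda^n(1-p)^{n/\abs{S}}$, which is less than~$1$ for $p$ close to~$1$.

\subsection{A reversible counter-example}

In~\cite[Section~6.5]{BGT}, it is asked whether a reversible CA can violate the dichotomy, and the map
\[
    \psi(x,y,w)\isdef(y,\;x+Wy,\;w)
\]
over~$\FF_2$ is put forward as a candidate. Its inverse is the CA $(x,y,w)\mapsto(y-Wx,x,w)$. Over a
large field, this candidate works on every group where the dichotomy fails.

\begin{proposition}[Reversible case]
Under the hypotheses of Proposition~\ref{prop:negative}, the CA $\psi$ over~$\FF_q$ is neither
sensitive nor equicontinuous with respect to the uniform Bernoulli measure.
\end{proposition}

\begin{proof}
If $x$, $y$ and $w$ vanish on~$F$, then so does the trace on~$F$, which rules out sensitivity. The
second component of $\psi^t(x,y,w)$ is $P_t(W)y+P_{t-1}(W)x$, where $P_{-1}\isdef0$, $P_0\isdef1$ and
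$P_{t+1}(X)\isdef XP_t(X)+P_{t-1}(X)$. For $t\geq0$, the polynomial $P_t$ is monic of degree~$t$, so
the rows $P_t(W)(e,\cdot)$ span the same space as the rows~$v_t$. The second paragraph of the proof of
Proposition~\ref{prop:negative} now applies, with $x$ and $w$ fixed and $y$ random.
\end{proof}

\subsection{Small fields}

The counter-example of~\cite{BGT} has $q=2$ and a suitably large generating set, while ours has an
arbitrary generating set and a large~$q$. Neither argument covers the case in which both are small.

\begin{question}
Let $S$ be any finite symmetric generating set, not containing the identity, of a group that is not
virtually cyclic. Must the CA of Example~\ref{ex:ca} with $q=2$ fail to be equicontinuous with respect
to the uniform Bernoulli measure?
\end{question}

\end{document}
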